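\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Graphs with quadratic curvature decay]{Graphs with quadratic curvature decay, Yau's conjecture and number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider graphs of bounded geometry whose Ollivier curvature at distance $r$ from a fixed vertex is at least $-K/r^2$, where $K$ is arbitrary. We prove that the harmonic functions of any fixed polynomial growth order form a finite dimensional space, that the number of ends is finite, and that the positive harmonic functions are counted by the ends. The finiteness statements are false for Riemannian manifolds under the same curvature bound. The decay rate is optimal up to a factor $\log^2r$.
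\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{Yau75} showed that nonnegative Ricci curvature rules out nonconstant positive harmonic functions on a complete manifold. He conjectured that on such a manifold the harmonic functions of any fixed polynomial growth order form a finite dimensional space. The conjecture was proved by Colding and Minicozzi \cite{CM97}, and Li \cite{Li97} found a second proof based on the mean value inequality.

When some negative curvature is present, the ends of the manifold enter the theory. Donnelly \cite{Don86} and Li and Tam \cite{LT92} obtained finiteness results for bounded harmonic functions when the Ricci curvature is nonnegative outside a compact set. Under the corresponding assumption on the sectional curvature, Li and Tam \cite{LT87} showed that positive and bounded harmonic functions are counted by ends. Tam \cite{Tam98} treated polynomial growth for asymptotically nonnegative curvature, under additional hypotheses. The scale invariant bound $\mathrm{Ric}\ge-K/r^2$ is too weak for any of these finiteness results, see Remark~\ref{rem:main}. We show that on graphs this bound suffices.

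Let $G=(V,E,m,w)$ be a weighted graph. That is, $(V,E)$ is a locally finite simple graph, which we always take to be connected and infinite, and $m$ and $w$ are positive weights on the vertices and the edges. We write $x\sim y$ for adjacent vertices, $d$ for the combinatorial distance, and $B_r(x)$ and $S_r(x)$ for closed balls and spheres. We fix $x_0\in V$ and put $|x|=d(x_0,x)$, $B_r=B_r(x_0)$ and $S_r=S_r(x_0)$. The Laplacian is
$$\Delta f(x)=\sum_{y\sim x}q(x,y)\bigl(f(y)-f(x)\bigr),\qquad q(x,y)=\frac{w(x,y)}{m(x)}.$$
A function $f$ is harmonic if $\Delta f=0$ and subharmonic if $\Delta f\ge0$. For $k\ge0$, let $\HH_k(G)$ be the space of harmonic functions with $f(x)=O((1+|x|)^k)$. Let $\HH_+(G)$ be the linear span of the positive harmonic functions.

We use the curvature of Ollivier \cite{Oll09} in the form of \cite{LLY11,MW19}. By \cite[Theorem~2.1]{MW19}, its value on an edge $x\sim y$ is
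\begin{equation}\label{eq:kappa}
\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y):\ f\text{ is $1$-Lipschitz},\ f(y)-f(x)=1\}.
\end{equation}

\begin{defi}
The graph $G$ has \emph{bounded geometry} if its degrees are bounded and $m$ and $w$ lie between two positive constants. It has \emph{quadratic curvature decay} if, for some $K\ge0$,
\begin{equation}\label{eq:decay}
\kappa(x,y)\ge-\frac{K}{(1+|x|)^2}\qquad\text{for all }x\sim y.
\end{equation}
\end{defi}

For graphs with bounded geometry and $\kappa\ge0$, bounded harmonic functions are constant \cite{JMR19,Mun23}. Hua and M\"unch \cite{HM24} assumed only that $\kappa\ge0$ outside a finite set, which is a special case of \eqref{eq:decay}. They proved that $\dim\HH_0(G)<\infty$ and that there are finitely many non-parabolic ends. Polynomial volume growth under $\kappa\ge0$ was recently established by Bai, Cheng and Hua \cite{BCH26a} and by Ding, Liu and Zhou \cite{DLZ26}; the latter also report a proof by Brena, Hutchcroft and M\"unch.

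The work closest to ours is \cite{BCH26b}. For unweighted graphs of bounded degree with $\kappa\ge0$ on every edge, it shows that positive harmonic functions are constant and that $\dim\HH_k(G)<\infty$. The classical route to such results goes through volume doubling and the Poincar\'e inequality \cite{Del98}. It is available for unweighted graphs of bounded degree with nonnegative Bakry--\'Emery curvature \cite{GHH26}. Under \eqref{eq:decay} both properties can fail, as one sees by gluing lattices at a vertex.

Our first result is Yau's conjecture under quadratic curvature decay.

\begin{thm}\label{thm:yau}
Let $G$ have bounded geometry and quadratic curvature decay. Then there is a constant $C=C(G)$ such that
$$\dim\HH_k(G)\le C^{k+1}\qquad\text{for all }k\ge0.$$
\end{thm}

The second is the analog of the theorem of Li and Tam. Let $N(G)$ be the number of ends, that is, the supremum over $r$ of the number of infinite components of $V\setminus B_r$. Such a component is non-parabolic if the random walk started in it stays there forever with positive probability. Counting only these components defines $N^0(G)$. The graph is non-parabolic if the random walk is transient.

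\begin{thm}\label{thm:ends}
Let $G$ have bounded geometry and quadratic curvature decay. Then $N(G)<\infty$. If $G$ is non-parabolic, then
$$\dim\HH_+(G)=N(G),\qquad \dim\HH_0(G)=N^0(G).$$
\end{thm}

Positive harmonic functions on a parabolic graph are always constant. Hence Yau's Liouville theorem holds on every one-ended graph in this class, however large $K$ is. Both theorems fail if the decay is slightly slower.

\begin{thm}\label{thm:sharp}
There is a one-ended weighted graph $G$ with bounded geometry such that $\dim\HH_0(G)=\infty$ and, for some $K$,
$$\kappa(x,y)\ge-\frac{K\log^2(2+|x|)}{(1+|x|)^2}\qquad\text{for all }x\sim y.$$
\end{thm}

\begin{rem}\label{rem:main}
(i) Every manifold carries a complete metric of quadratic curvature decay \cite[Lemma~2.1]{LS00}. For a concrete example, attach to $\R^3$ a further copy of $\R^3$ for each $j\ge1$, by a neck of size $10^{j-1}$ at distance $10^j$ from the origin. The result has quadratic curvature decay and infinitely many non-parabolic ends, so its bounded harmonic functions form an infinite dimensional space.

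(ii) We do not expect the bound $C^{k+1}$ to be optimal. Whether it can be replaced by a polynomial in $k$ remains open. We do not treat the Bakry--\'Emery curvature, which is also considered in \cite{HM24}.
\end{rem}

The proof of Theorem~\ref{thm:yau} has three steps.

First, we order the vertices along the geodesics issuing from $x_0$. This order has no infinite antichain, as in Dickson's lemma for $\N^n$. Here we use the test functions of \cite[Lemma~3.2]{BCH26a} and an induction similar to that of \cite{DLZ26}. We deduce that there are finitely many ends and that their annuli are well connected. We also find a function $\sigma$ at bounded distance from $|\cdot|$ with $\Delta\sigma\ge-K/\sigma$. This inequality is opposite in direction to the Laplacian comparison theorem.

Second, we introduce a nonlinear envelope which spreads out a subharmonic function and makes it strictly subharmonic wherever it changes it. This yields a mean value inequality without volume doubling or a Poincar\'e inequality. The envelope is modelled on the doubling of variables for viscosity solutions \cite{IL90} and on the Lipschitz extensions of \cite{HM25}. The large power in its definition plays the same role as in Wang's Harnack inequality \cite{Wan97}; compare the change of measure in \cite{BCH26b}.

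Third, we count dimensions along the lines of \cite{CM97,Li97}. Since our mean value inequality has a large exponent, we use Lewis bases \cite{Lew78} instead of orthonormal ones.

Section~\ref{sec:prelim} contains the first step, and Section~\ref{sec:poly} contains the other two. Theorem~\ref{thm:ends} is proved in Section~\ref{sec:positive} and Theorem~\ref{thm:sharp} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:positive}, $G$ has bounded geometry and satisfies \eqref{eq:decay}. Fix $q_0,Q>0$ such that $q(x,y)\ge q_0$ for $x\sim y$ and $\sum_yq(x,y)\le Q$ for all $x$. We write
$$q(x,Y)=\sum_{y\in Y}q(x,y),\qquad \int_Yf=\sum_{x\in Y}f(x)m(x),$$
and $\partial Y$ for the set of vertices outside $Y$ with a neighbour in $Y$. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $G$, $x_0$ and $K$.

\subsection{The geodesic order}

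Let $f$ be $1$-Lipschitz, and let $z_0\sim\dots\sim z_l$ be a path with $f(z_i)=f(z_0)+i$. By \eqref{eq:kappa} and \eqref{eq:decay},
\begin{equation}\label{eq:mono}
\Delta f(z_l)\le\Delta f(z_0)+\sum_{i=1}^l\frac{K}{(1+|z_i|)^2}.
\end{equation}
Such a path is a geodesic, so it has at most $2r+1$ vertices in $B_r$. Hence the sum is at most $4K\sum_{i\ge2}i^{-2}\le3K$.

Fix a vertex $o$. Write $x\preceq y$ if $d(o,y)=d(o,x)+d(x,y)$, and put $U(x)=\{y:x\preceq y\}$. A path is \emph{ascending} if $d(o,\cdot)$ increases at each step. A set $W$ is an \emph{up-set} if $U(x)\subset W$ for all $x\in W$. The complement of an up-set is a \emph{down-set}.

If $W$ is an up-set, then $d(o,\cdot)-1_W$ is $1$-Lipschitz, because its increment along an ascending edge is $0$ or $1$. Let $\tau(x)\in[0,3K]$ be the supremum of the sum in \eqref{eq:mono} over all ascending paths starting at $x$. Define
$$h_W=\Delta\bigl(d(o,\cdot)-1_W\bigr)+\tau,\qquad\text{so that}\quad -Q\le h_W\le Q+3K.$$
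For an ascending edge from $x$ to $y$ we have $\tau(x)\ge\tau(y)+K(1+|y|)^{-2}$. Therefore \eqref{eq:mono} gives
\begin{equation}\label{eq:h1}
h_W(y)\le h_W(x)\qquad\text{if }x\preceq y\text{ and }1_W(x)=1_W(y).
\end{equation}
For up-sets $W\subset W'$, the definition gives
\begin{equation}\label{eq:h2}
h_W(x)-h_{W'}(x)=q(x,W'\setminus W)\qquad\text{if }x\notin W'\setminus W.
\end{equation}

\begin{lemma}\label{lem:order}
Let $n=\lfloor(2Q+3K)/q_0\rfloor+1$. For every $o\in V$ the following hold.
\begin{enumerate}
\item $\sharp B_r(o)\le(1+r)^n$ for all $r\ge0$.
\item For every infinite sequence $(y_i)$ in $V$ there are $i<j$ with $y_i\preceq y_j$.
\item Every infinite subset of $V$ contains an infinite chain, and every strictly decreasing sequence of down-sets is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an up-set and $x\notin W$. Put $D(x,W)=U(x)\setminus W$. Define the rank of $(x,W)$ as the least integer $j$ with $h_W(x)<-Q+jq_0$. The rank lies between $1$ and $n$, and $V=D(o,\emptyset)$.

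Given $z\in D(x,W)$, take an ascending path $x=z_0,\dots,z_l=z$ and put $W_i=W\cup U(z_{i+1})$. For $y\in D(x,W)$, consider the last $i$ with $z_i\preceq y$. This shows that
\begin{equation}\label{eq:split}
D(x,W)\subset U(z)\cup\bigcup_{i<l}D(z_i,W_i).
\end{equation}
By \eqref{eq:h2} and \eqref{eq:h1}, $h_{W_i}(z_i)\le h_W(z_i)-q_0\le h_W(x)-q_0$. So every $(z_i,W_i)$ has smaller rank than $(x,W)$. In particular, $D(x,W)=\{x\}$ when the rank is one.

Apply \eqref{eq:split} with $z\in S_r(o)$. Then $l\le r$ and $U(z)\cap S_r(o)=\{z\}$. By induction, a set $D(x,W)$ of rank at most $j$ has at most $(1+r)^{j-1}$ points on $S_r(o)$. This proves (1).

We prove (2) for sequences in $D(x,W)$, again by induction on the rank. Apply \eqref{eq:split} with $z=y_1$. Either $y_1\preceq y_j$ for some $j>1$, or an infinite subsequence lies in a set of smaller rank.

The first part of (3) follows from (2) and Ramsey's theorem. If $L_1\supsetneq L_2\supsetneq\cdots$ are down-sets, then any sequence $y_i\in L_i\setminus L_{i+1}$ violates (2).
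\end{proof}

From now on $o=x_0$.

\subsection{Ends and annuli}

\begin{lemma}\label{lem:cells}
There is a finite partition of $V$ into sets $Z$, called \emph{cells}, with the following properties. Each cell has the form $W'\setminus W$ for up-sets $W\subset W'$. Any $x,y\in Z$ are joined by a path in $Z$ of length at most $|x|+|y|$ on which $|\cdot|\ge\min\{|x|,|y|\}$.
\end{lemma}

\begin{proof}
Let $L$ be a nonempty down-set and $W=V\setminus L$. Choose $z\in L$ with $h_W(z)<\inf_Lh_W+q_0$, and put $Z=L\cap U(z)$. Then $L\setminus Z$ is a strictly smaller down-set. Starting from $L=V$ and repeating, we exhaust $V$ in finitely many steps by Lemma~\ref{lem:order}(3). It remains to construct the paths.

We claim that if $x\preceq y$ lie in $Z$, and $x'\in Z$ is a neighbour of $x$ with $|x'|=|x|+1$, then there is $y'\in Z\cap B_1(y)$ with $x'\preceq y'$ and $|y'|\ge|y|$. If $x'\preceq y$, take $y'=y$. Otherwise $x$ and $y$ lie outside $W''=W\cup U(x')$, and
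$$h_{W''}(y)\le h_{W''}(x)\le h_W(x)-q_0\le h_W(z)-q_0<h_W(y).$$
By \eqref{eq:h2}, $y$ has a neighbour $y'\in U(x')\setminus W\subset Z$. If $|y'|<|y|$, then $x'\preceq y'\preceq y$, which was excluded. This proves the claim.

Now let $x,y\in Z$ be arbitrary. Start from $z\preceq y$ and apply the claim along an ascending path from $z$ to $x$. This produces a path in $Z$ from $y$ to some $y^*\succeq x$. It has at most $|x|$ steps, and $|\cdot|$ does not decrease along it. We then descend from $y^*$ to $x$ in $|y^*|-|x|\le|y|$ steps.
\end{proof}

By the lemma, $Z\setminus B_r$ is connected or empty for every cell $Z$ and every $r$. Hence $N(G)<\infty$. Fix $r_0$ such that $V\setminus B_{r_0}$ has $N(G)$ infinite components. From now on an \emph{end} $\Pi$ means one of these components. For $r\ge r_0$, the set $\Pi\setminus B_r$ has exactly one infinite component. Put
$$A_\Pi(r)=\{x\in\Pi:\ r/4\le|x|\le4r\}.$$

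\begin{prop}\label{prop:annuli}
There is $\Lambda\in\N$ such that, for all large $r$ and every end $\Pi$, any two vertices of $A_\Pi(r)$ are joined by a path of length at most $\Lambda r$ on which $|\cdot|\ge r/4$.
\end{prop}

\begin{proof}
Up to a finite set, $\Pi$ is a union of infinite cells. Call two distinct cells linked if infinitely many edges join them. Since $\Pi\setminus B_r$ has only one infinite component, any two infinite cells of $\Pi$ are connected by a sequence of linked cells.

Let $Z$ and $Z'=W'\setminus W$ be linked. By Lemma~\ref{lem:order}(3), there is an ascending ray $\gamma$ in $Z$ with infinitely many vertices adjacent to $Z'$. The functions $1_W$ and $1_{W'}$ are eventually constant on $\gamma$. So $h_W$ and $h_{W'}$ converge along $\gamma$ by \eqref{eq:h1}, and $q(\cdot,Z')$ converges along $\gamma$ by \eqref{eq:h2}. The latter limit is at least $q_0$. Thus for every large $r$ there is an edge from $Z\cap S_{\lfloor r\rfloor}$ to $Z'$. We join these edges by the paths of Lemma~\ref{lem:cells}.
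\end{proof}

\subsection{An almost subharmonic distance function}

\begin{prop}\label{prop:beta}
There is a $1$-Lipschitz function $\beta$ with $|x|-C\le\beta(x)\le|x|$ such that
\begin{enumerate}
\item every vertex $x$ has a neighbour $y$ with $\beta(y)=\beta(x)+1$;
\item $\Delta\beta\ge-K/(1+\beta)$ on $\{\beta>0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal F$ be the family of $1$-Lipschitz functions $b\le|\cdot|$ that satisfy (1) and (2). It is closed under finite maxima and pointwise limits, hence under countable suprema. So it suffices to find, for each $x$, some $b\in\mathcal F$ with $b(x)\ge|x|-C$.

Call a set coarsely dense if the distance to it is bounded on $V$. By Lemma~\ref{lem:order}(3) there is a minimal coarsely dense down-set $L$. Let $c_0=\sup_Vd(\cdot,L)$. Fix $x$, and choose $x'\in L$ with $d(x,x')\le c_0$. By minimality, $L\setminus U(x')$ is not coarsely dense. So for every $R\in\N$ there is a ball $B=B_R(z_R)$ with $|z_R|\ge2R$ all of whose points are within distance $c_0$ of $U(x')$. Consequently,
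\begin{equation}\label{eq:above}
|y|-d(x,y)\ge|x|-4c_0\qquad\text{for all }y\in B.
\end{equation}

The first Dirichlet eigenvalue of $B$ is at most $CR^{-4/3}$ for large $R$. To see this, put $\epsilon=R^{-2/3}$ and use the test function $(e^{-\epsilon d(z_R,\cdot)}-e^{-\epsilon R})_+$, noting that $e^{-2\epsilon R}\,\sharp B\to0$ by Lemma~\ref{lem:order}(1).

Let $g$ be the function on $\overline B=B_{R+1}(z_R)$ which is constant on $\partial B$ and satisfies
$$\Delta g=-R^{-1/4}\ \text{ on }B,\qquad \max_{\overline B}\,(g-|\cdot|)=0.$$
Testing against the first eigenfunction shows that $\max g$ exceeds the boundary value of $g$ by at least $cR^{13/12}$. For large $R$ this is more than the diameter of $\overline B$. Hence, for every $1$-Lipschitz $f$, all maximum points of $g-f$ on $\overline B$ lie in $B$. Define
$$b_R(v)=\max_{z\in\overline B}\bigl(g(z)-d(v,z)\bigr),\qquad v\in V.$$
This function is $1$-Lipschitz, and $b_R\le|\cdot|$. Since $g(y)=|y|$ for some $y\in B$, \eqref{eq:above} gives $b_R(x)\ge|x|-4c_0$.

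Let $z\in B$ realize the maximum for $v$. Then $b_R(z)=g(z)$ and $b_R\ge g$ on $\overline B$, so $\Delta b_R(z)\ge-R^{-1/4}$. Along a geodesic $v=z_0,\dots,z_l=z$ we have $|z_i|\ge b_R(z_i)=b_R(v)+i$. If $b_R(v)>0$, then \eqref{eq:mono} yields
$$\Delta b_R(v)\ge-R^{-1/4}-\frac K{1+b_R(v)}.$$
If $|v|<R$, then $v\ne z$, so (1) holds at $v$. A pointwise subsequential limit of $b_R$ as $R\to\infty$ is the required function.
\end{proof}

Put $\sigma=1+\beta_+$. This function is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:sigma}
\max\{1,|x|-C\}\le\sigma(x)\le1+|x|,\qquad \Delta\sigma\ge-K/\sigma.
\end{equation}
Fix an integer $M\ge2(K+1)/q_0$. The set $\Omega_0=\{\beta<0\}$ is finite. Outside $\Omega_0$, convexity and Proposition~\ref{prop:beta}(1) give
\begin{equation}\label{eq:power}
\frac{\Delta\sigma^{M+2}}{M+2}\ge\sigma^{M+1}\Delta\sigma+\frac{q_0(M+1)}2\sigma^M\ge\sigma^M.
\end{equation}
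On $\Omega_0$ the function $\sigma$ takes its minimum. So $\sigma^{M+2}$ is subharmonic on $V$.

\begin{lemma}\label{lem:hole}
There is $\theta<1$ such that, for every subharmonic $s\ge0$, the function $F_s(r)=\int_{\{\sigma\le r\}}s\,\sigma^M$ satisfies $F_s(r)\le\theta F_s(2r)$ for all $r\ge4$.
\end{lemma}

\begin{proof}
Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,3/2]$ and to $0$ on $[7/4,\infty)$. Put $\varphi=\int_\sigma^\infty t^{M+1}\zeta(t/r)\,dt$, which is a finitely supported function on $V$.

By \eqref{eq:power}, $\Delta\varphi\le-\sigma^M$ on $\{\sigma\le r\}\setminus\Omega_0$. We also have $\Delta\varphi\le0$ on $\Omega_0$ and $\Delta\varphi=0$ on $\{\sigma>2r\}$. By \eqref{eq:sigma} and Taylor's formula, $\Delta\varphi\le C\sigma^M$ on $\{r<\sigma\le2r\}$. Since $\int s\Delta\varphi=\int\varphi\Delta s\ge0$, we obtain
$$\int_{\{\sigma\le r\}\setminus\Omega_0}s\,\sigma^M\le C\bigl(F_s(2r)-F_s(r)\bigr).$$
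By the maximum principle, $s\le\max_{\partial\Omega_0}s$ on $\Omega_0$, and $\sigma\le2$ on $\partial\Omega_0$. Hence $F_s(r)\le C(F_s(2r)-F_s(r))$.
\end{proof}

\section{Harmonic functions of polynomial growth}\label{sec:poly}

\subsection{An envelope of subharmonic functions}

For $R\in[1,\infty]$, put
$$\rho=\frac12\Bigl(\frac1\sigma+\frac1R\Bigr)^{-1}.$$
Then $\frac14\le\rho\le\frac12\min\{\sigma,R\}$, and $\rho(y)\le2\rho(x)$ for $x\sim y$. As a function of $\sigma$, it has first derivative in $[0,\frac12]$ and second derivative at least $-1/R$. So $\rho$ is $\frac12$-Lipschitz, and \eqref{eq:sigma} gives
\begin{equation}\label{eq:rho}
\Delta\rho\ge-(K+Q)/\rho.
\end{equation}
For $p,a\ge2$ and a function $s\ge0$, define
$$Ts(y)=\max_{x\in V}\,s(x)^p\,\chi(x,y)^a,\qquad \chi(x,y)=\Bigl(1-\frac{d(x,y)}{\rho(y)}\Bigr)_+.$$
Note that $Ts\ge s^p$. Put $c_1=q_0/64$.

\begin{lemma}\label{lem:envelope}
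There are $p,a_0\ge2$, depending only on $q_0$, $Q$ and $K$, such that the following holds for all $a\ge a_0$ and all $R$. If $s\ge0$ is subharmonic on $\{x:d(x,y)<\rho(y)\}$, then $\Delta Ts(y)\ge0$. If moreover $Ts(y)>s(y)^p$, then
$$\Delta Ts(y)\ge\frac{c_1a^2}{\rho(y)^2}\,Ts(y).$$
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $q_0$, $Q$ and $K$. Let $v=Ts$. If $v(y)=s(y)^p$, then $\Delta v(y)\ge\Delta(s^p)(y)\ge0$.

Suppose that $v(y)>s(y)^p$, and let $x\ne y$ realize the maximum. Write $d=d(x,y)$, $\varrho=\rho(y)$ and $t=\varrho-d>0$. Since $t\le\varrho$, it suffices to prove $\Delta v(y)\ge c_1a^2t^{-2}v(y)$.

Let $y_1\sim y$ satisfy $d(x,y_1)=d-1$. From $\rho(y_1)\ge\varrho-\frac12$ we get $\chi(x,y_1)\ge(t+\frac12)/\varrho$. Therefore
\begin{equation}\label{eq:steep}
\frac{v(y_1)}{v(y)}\ge\Bigl(1+\frac1{2t}\Bigr)^a\ge\frac{a^2}{16t^2}.
\end{equation}
Put $\epsilon=(q_0/32Q)^{1/2}$. If $t\le\epsilon a$, then
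$$\frac{\Delta v(y)}{v(y)}\ge\frac{q_0a^2}{16t^2}-Q\ge\frac{q_0a^2}{32t^2},$$
and we are done. So assume $t>\epsilon a$. By the choice of $a_0$, we may take $t$ to be larger than any given absolute constant.

For $x'\in B_1(x)$ and $y'\in B_1(y)$, direct computation gives
$$\frac{\chi(x',y')}{\chi(x,y)}=1+\frac{\varrho}{\rho(y')}\,\frac{\xi(x',y')}t,\qquad \xi(x',y')=\frac d\varrho\bigl(\rho(y')-\varrho\bigr)+d-d(x',y').$$
Here $|\xi|\le\frac52$. So there is an absolute constant $C_*$ with
\begin{equation}\label{eq:log}
\Bigl|\log\frac{\chi(x',y')}{\chi(x,y)}-\frac{\xi(x',y')}t\Bigr|\le\frac{C_*}{t^2}.
\end{equation}

Put $\alpha(x')=s(x')/s(x)-1$. By the maximality of $x$ and \eqref{eq:log} with $y'=y$,
\begin{equation}\label{eq:g}
g(x'):=\frac{pt}a\log\bigl(1+\alpha(x')\bigr)-\frac{C_*}t\le d(x',y)-d\qquad\text{for }x'\sim x.
\end{equation}
Since $a/t<1/\epsilon$, for large $p$ this gives $\alpha(x')\le4a/(pt)$. Subharmonicity at $x$ means $\sum_{x'}q(x,x')\alpha(x')\ge0$. Hence $|\alpha(x')|\le Ca/(pt)$, which is at most $\frac12$ for large $p$. Using $\log(1+\alpha)\ge\alpha-\alpha^2$, we obtain
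\begin{equation}\label{eq:sumg}
\sum_{x'\sim x}q(x,x')g(x')\ge-\frac{Ca}{pt}-\frac Ct.
\end{equation}

Set $g(x)=0$ and consider the $1$-Lipschitz function
$$f(z)=d+\max_{x'\in B_1(x)}\bigl(g(x')-d(x',z)\bigr).$$
By \eqref{eq:g}, $f(y)=0$, and then $f(x)=d$. Since $f\ge d+g$ on $B_1(x)$, the right side of \eqref{eq:sumg} is a lower bound for $\Delta f(x)$. Every vertex $z$ of a geodesic from $y$ to $x$ satisfies $1+|z|\ge\sigma(y)-\varrho\ge\varrho$. So \eqref{eq:mono} gives
\begin{equation}\label{eq:fy}
\Delta f(y)\ge\Delta f(x)-\frac K\varrho\ge-\frac{Ca}{pt}-\frac Ct.
\end{equation}

For $y'\sim y$, use the points $x'\in B_1(x)$ as competitors in the definition of $v(y')$. By \eqref{eq:log},
$$\ell(y'):=\log\frac{v(y')}{v(y)}\ge\frac at\Bigl(f(y')+\frac d\varrho\bigl(\rho(y')-\varrho\bigr)-\frac{C_*}t\Bigr).$$
Summing, and using \eqref{eq:fy} and \eqref{eq:rho}, we get
$$\sum_{y'\sim y}q(y,y')\ell(y')\ge-C\Bigl(\frac1p+\frac1a\Bigr)\frac{a^2}{t^2}.$$
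By \eqref{eq:steep}, $\ell(y_1)\ge a/(4t)$. We apply $e^\ell-1\ge\ell+\ell^2/2$ at $y_1$, and $e^\ell-1\ge\ell$ at the other neighbours. This gives
$$\frac{\Delta v(y)}{v(y)}\ge\Bigl(\frac{q_0}{32}-\frac Cp-\frac Ca\Bigr)\frac{a^2}{t^2}.$$
It remains to choose $p$ and $a_0$ large.
\end{proof}

We fix this $p$, and enlarge $a_0$ so that $c_1a_0^2\ge10Q+2$. The lemma can be iterated. If $s\ge0$ is subharmonic and $a\ge a_0$, then every $T^js$ is subharmonic, and
\begin{equation}\label{eq:iterate}
\Delta T^js\ge c_1a^2\rho^{-2}\,T^js\qquad\text{on }\{T^js>s^{p^j}\}.
\end{equation}
Indeed, let $v=T^{j-1}s$ and consider a point of this set. If $Tv>v^p$ there, the lemma applies. Otherwise $v>s^{p^{j-1}}$ and $\Delta Tv\ge pv^{p-1}\Delta v$ there, and we use induction. If $s$ is subharmonic only outside a finite set, then the same conclusions hold outside a larger finite set, because $\rho\le\sigma/2$.

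The iterates carry the values of $s$ along paths. Suppose that $x$ and $y$ are joined by a path of length at most $j\varrho/4$ on which $\rho\ge\varrho\ge4$. Cut the path into $j$ pieces of length at most $\varrho/2$. Then $\chi\ge\frac12$ for the two endpoints of each piece, and so
\begin{equation}\label{eq:chain}
T^js(y)\ge\bigl(2^{-a}s(x)\bigr)^{p^j}.
\end{equation}
If $r$ is large and $R\ge r$, then $\rho\ge r/12$ on the paths of Proposition~\ref{prop:annuli}. In that case \eqref{eq:chain} holds for all $x,y\in A_\Pi(r)$ with $j=J:=48\Lambda$. We put $P=2p^J$.

\subsection{The mean value inequality}

For $b\ge1$, call a function $\omega>0$ \emph{$b$-admissible} if
$$\bigl|\sqrt{\omega(y)}-\sqrt{\omega(x)}\bigr|\le b\sqrt{\omega(x)}/\rho(x)\qquad\text{for all }x\sim y.$$

\begin{lemma}\label{lem:cacc}
Let $\omega$ be $b$-admissible and $a\ge a_0b$. Let $\Omega\subset Y\subset V$ with $\Omega$ finite. Suppose that $v\ge0$ satisfies $\int v^2\rho^2\omega<\infty$, that $\Delta v\ge0$ outside $\Omega$, and that $\Delta v\ge c_1a^2\rho^{-2}v$ outside $Y$. Then
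$$\int_Vv^2\omega\le2\int_Yv^2\omega+\int_\Omega\rho^2\omega\,v\,|\Delta v|.$$
\end{lemma}

\begin{proof}
The function $\varphi=\rho\sqrt\omega$ satisfies $|\varphi(y)-\varphi(x)|\le3b\sqrt{\omega(x)}$ for $x\sim y$. In particular, the ratios $\varphi(y)/\varphi(x)$ are bounded, so all sums below converge absolutely. Summation by parts gives
$$\int\varphi^2v\Delta v=\frac12\sum_{x,y}w(x,y)\Bigl(v(x)v(y)\bigl(\varphi(x)-\varphi(y)\bigr)^2-\bigl((v\varphi)(x)-(v\varphi)(y)\bigr)^2\Bigr).$$
The right side is at most $5Qb^2\int v^2\omega\le\frac12c_1a^2\int v^2\omega$. The left side is at least $c_1a^2\int_{V\setminus Y}v^2\omega-\int_\Omega\varphi^2v|\Delta v|$. Since $c_1a^2\ge2$, the lemma follows.
\end{proof}

For $r\ge1$, put
$$\omega_r=\sigma^Me^{-\sigma/r}.$$
Along an edge at $x$, $\log\omega_r$ changes by at most $2M/\sigma(x)+1/r$. Hence $\omega_r$ is $b$-admissible with $b=C(1+R/r)$.

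\begin{thm}\label{thm:mvi}
There are $C$ and $R_0$ such that, for every end $\Pi$, all $r\ge1$ and $R\ge R_0$, and every subharmonic $s\ge0$ of polynomial growth,
$$\max_{A_\Pi(R)}s^P\cdot\int_{A_\Pi(R)}\omega_r\le C^{1+R/r}\int_Vs^P\omega_r.$$
\end{thm}

\begin{proof}
Define $T$ with the given $R$ and with $a=a_0b$, where $b=C(1+R/r)$. The function $v=T^Js$ has polynomial growth. By \eqref{eq:iterate}, Lemma~\ref{lem:cacc} applies with $Y=\{v=s^{p^J}\}$ and $\Omega=\emptyset$. It gives $\int v^2\omega_r\le2\int s^P\omega_r$. On the other hand, \eqref{eq:chain} gives $v^2\ge2^{-aP}\max_{A_\Pi(R)}s^P$ on $A_\Pi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yau}]
Let $H\subset\HH_k(G)$ be a subspace of finite dimension $\nu\ge1$. For $u=(u_1,\dots,u_\nu)\in H^\nu$, let $\|u\|=(\sum_iu_i^2)^{1/2}$, which is a subharmonic function on $V$. Put
$$I_r(u)=\int\|u\|^P\omega_r.$$
Fix a basis of $H$. Let $D(r)$ be the minimum of $I_r(u)$ over all bases $u$ of determinant one relative to it. Since $I_r^{1/P}$ is a norm on $H^\nu$, the minimum exists and is positive.

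By Lemma~\ref{lem:order}(1), $D(r)=O(r^\mu)$ with $\mu=kP+M+n$. So there are arbitrarily large $r$ with $D(r)\le2^{\mu+1}D(r/2)$. For such an $r$, take a minimizer for $D(r)$ and multiply it by a constant to obtain $u$ with
\begin{equation}\label{eq:good}
I_r(u)=1,\qquad I_{r/2}(u)\ge2^{-\mu-1}.
\end{equation}

The first variation of $I_r$ at $u$ under $\mathrm{SL}(\nu,\R)$ vanishes. Hence the symmetric matrix $\int\|u\|^{P-2}u_iu_j\,\omega_r$ is a multiple of the identity. Its trace is one. For every unit vector $e\in\R^\nu$ we therefore have
$$\int|e\cdot u|^P\omega_r\le\int\|u\|^{P-2}(e\cdot u)^2\omega_r=\frac1\nu.$$
Apply Theorem~\ref{thm:mvi} to $s=|e\cdot u|$ and take the supremum over $e$. This gives
\begin{equation}\label{eq:middle}
\int_{A_\Pi(R)}\|u\|^P\omega_r\le\frac{C^{1+R/r}}\nu\qquad\text{for }R\ge R_0.
\end{equation}

Let $l\in\N$, and take $r$ large compared with $2^l$. We split $I_{r/2}(u)$ into three parts, using $\omega_{r/2}=e^{-\sigma/r}\omega_r$.
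\begin{itemize}
\item The set $\{\sigma>lr\}$ contributes at most $e^{-l}$.
\item By Lemma~\ref{lem:hole}, the set $\{\sigma\le2^{-l}r\}$ contributes at most $\theta^lF_{\|u\|^P}(r)\le3\theta^l$.
\item The remaining set is covered by the annuli $A_\Pi(2^ir)$ with $-l\le i\le\log_2l$. There are at most $2lN(G)$ of them.
\end{itemize}
By \eqref{eq:good} and \eqref{eq:middle},
$$2^{-\mu-1}\le e^{-l}+3\theta^l+\frac{2lN(G)\,C^{1+l}}\nu.$$
Choose $l\le C(k+1)$ such that $e^{-l}+3\theta^l\le2^{-\mu-2}$. Then $\nu\le C^{k+1}$.
\end{proof}

\section{Ends and positive harmonic functions}\label{sec:positive}

We use the random walk with transition probabilities proportional to $w$, and refer to \cite[Chapter~2]{LP16} for Green's functions and effective resistances.

Fix an end $\Pi$. Let $\PP(\Pi)$ be the set of functions on $V$ which are positive and harmonic on $\Pi$ and vanish outside $\Pi$. These functions are subharmonic on $V$. The set $\PP(\Pi)$ is nonempty: normalize at one vertex the probability of reaching $S_r$ before leaving $\Pi$, and let $r\to\infty$ along a subsequence. We shall prove that $\PP(\Pi)$ is a single ray. We use the function
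$$\psi=\bigl(\sigma^{M+2}-(1+r_0)^{M+2}\bigr)_+1_\Pi,$$
which is subharmonic on $V$ because $\sigma^{M+2}$ is subharmonic and $\sigma\le1+r_0$ on $\partial\Pi$.

\begin{lemma}\label{lem:growth}
Every $u\in\PP(\Pi)$ has polynomial growth.
\end{lemma}

\begin{proof}
Let $H(x,y)$ be the probability that the walk started at $x$ visits $y$ before leaving $\Pi$. Fix $x_1$ with $\psi(x_1)>0$, and put $g=H(\cdot,x_1)$. Then $0\le g\le1$, and $g$ is harmonic outside a finite set.

The symmetric Green's function of $\Pi$ satisfies $\GG_\Pi(x,y)=H(x,y)\GG_\Pi(y,y)$. Here $\GG_\Pi(y,y)$ is an effective resistance, so $c\le\GG_\Pi(y,y)\le C|y|$. Thus
$$c\,g(y)/|y|\le H(x_1,y)\le Cg(y)\qquad\text{for }y\in\Pi.$$
Since $u(x_1)\ge H(x_1,y)u(y)$, it suffices to bound $g(y)$ from below by a negative power of $|y|$.

As $\psi$ is subharmonic, the walk from $x_1$ reaches $S_r$ before leaving $\Pi$ with probability at least $\psi(x_1)(1+r)^{-M-2}$. Hence, for large $r$,
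$$\max_{S_r\cap\Pi}g\ge cr^{-\gamma},\qquad\gamma=M+2+n.$$

Take $R=\infty$ and fix $l>\gamma p^J$. The weights $\sigma^{2l}(1+\epsilon\sigma)^{-2l-n-3}$ are $b$-admissible with $b$ independent of $\epsilon\in(0,1)$. Let $a=a_0b$ and $v=(T^Jg-g)_+$. Since $g\ge g^{p^J}$, \eqref{eq:iterate} gives $\Delta v\ge c_1a^2\rho^{-2}v$ outside a finite set. Apply Lemma~\ref{lem:cacc} with $Y=\Omega$ equal to this set, and let $\epsilon\to0$. We obtain $\int v^2\sigma^{2l}<\infty$, so $v\le C\sigma^{-l}$. For large $r$ and $y\in S_r\cap\Pi$, \eqref{eq:chain} now yields
$$g(y)\ge T^Jg(y)-v(y)\ge cr^{-\gamma p^J}-Cr^{-l}\ge\tfrac c2\,r^{-\gamma p^J}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:harnack}
For $u_1,u_2\in\PP(\Pi)$ there are $c>0$ and arbitrarily large $r\in\N$ such that
$$\min_{S_r\cap\Pi}u_i\ge c\max_{S_r\cap\Pi}u_i,\qquad i=1,2.$$
\end{lemma}

\begin{proof}
In this proof constants may depend on $u_1$ and $u_2$, but not on $r$. Put $u_i^*(r)=\max_{B_r}u_i$, which is attained on $S_r\cap\Pi$. Let $F=F_{\psi^P}$ be as in Lemma~\ref{lem:hole}. These three functions are nondecreasing and polynomially bounded.

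Choose $\mu$ such that $r^{-\mu}(Fu_1^*u_2^*)(r)\to0$. By maximizing this quantity over the integers beyond a given bound, we find arbitrarily large $r$ with
\begin{equation}\label{eq:scale}
F(tr)\le t^\mu F(r),\qquad u_i^*(tr)\le t^\mu u_i^*(r)\qquad\text{for all }t\in\N.
\end{equation}
Fix such an $r$, let $u=u_i/u_i^*(r)$, and let $y\in S_r\cap\Pi$. We have to show that $u(y)\ge c$.

Put $\psi_r=r^{-M-2}\psi$ and $V_r=\int_{A_\Pi(r)}\omega_r$. Note that $V_r\to\infty$. Define a measure $\pi$ by
$$\pi(X)=V_r^{-1}\int_X\psi_r^P\omega_r.$$
By Lemma~\ref{lem:hole}, $F(r)\le C(F(2r)-F(r))\le Cr^{(M+2)P}V_r$. Using Lemma~\ref{lem:hole} again, and \eqref{eq:scale}, we get
\begin{equation}\label{eq:tight}
\pi\{\sigma\le2^{-l}r\}\le C\theta^l,\qquad \pi\{tr<\sigma\le(t+1)r\}\le Ct^\mu e^{-t}
\end{equation}
for $l,t\in\N$ with $2^{-l}r\ge4$.

We first find a set of definite measure on which $u$ is controlled by $u(y)$. Put $\lambda=\psi_r(y)/(2u(y))$ and $X=\{\psi_r>\lambda u\}$. The function $s=(\psi_r-\lambda u)_+$ is subharmonic on $V$. It satisfies $s\le\psi_r1_X$, and $s(y)\ge\frac14$ for large $r$. Theorem~\ref{thm:mvi} with $R=r$ gives $\pi(X)\ge c_2$ for a constant $c_2>0$. By \eqref{eq:tight} we can fix $l$ such that
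$$A=\{x\in\Pi:2^{-l}r<\sigma(x)\le2^lr\}\qquad\text{satisfies}\qquad\pi(X\cap A)\ge c_2/2.$$

Next we bound $u$ from below on most of $A$. Define $T$ with $R=r$ and $a=a_0b$, where $b$ is a constant for which $\omega_r$ is $b$-admissible. By repeated use of Proposition~\ref{prop:annuli}, every vertex of $A$ is joined to a vertex where $u=1$ by a path of length at most $Cr$ on which $\rho\ge cr$. By \eqref{eq:chain}, there are $j$ and $c_3>0$, independent of $r$, such that $T^ju\ge c_3$ on $A$.

By \eqref{eq:scale}, $T^ju(x)\le C(1+|x|/r)^{\mu p^j}$. Moreover, outside $\Pi$ the function $T^ju$ is supported in a finite set independent of $r$. For an integer $t\ge2$, put
$$v=\bigl(T^ju-t^{\mu p^j}u\bigr)_+.$$
This function is subharmonic outside $\partial\Pi$. On $B_{tr}$ we have $u^{p^j}\le t^{\mu p^j}u$. So \eqref{eq:iterate} gives $\Delta v\ge c_1a^2\rho^{-2}v$ on $B_{tr}\setminus\partial\Pi$. Apply Lemma~\ref{lem:cacc} with $\Omega=\partial\Pi$ and $Y=\Omega\cup(V\setminus B_{tr})$. Since $\psi_r\ge1$ on $\Pi\setminus B_{tr}$, \eqref{eq:tight} yields
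$$\int v^2\omega_r\le2\int_{\Pi\setminus B_{tr}}(T^ju)^2\omega_r+C_t\le Ce^{-t/2}V_r+C_t.$$
Here $C_t$ accounts for the finite set $\partial\Pi$, and $C$ is independent of $t$. As $\psi_r\le C$ on $A$, it follows that
$$\pi\bigl(A\cap\{v\ge c_3/2\}\bigr)\le Ce^{-t/2}+CC_t/V_r.$$
This is less than $c_2/2$ if we fix $t$ large and then take $r$ large.

Hence there is $x\in X\cap A$ with $v(x)<c_3/2$. At this vertex $u(x)\ge\frac12c_3t^{-\mu p^j}$. Therefore $\lambda<\psi_r(x)/u(x)\le C$, which gives $u(y)\ge c$.
\end{proof}

\begin{prop}\label{prop:ray}
Any two elements of $\PP(\Pi)$ are proportional.
\end{prop}

\begin{proof}
Let $u_1,u_2\in\PP(\Pi)$, and let $r$ be as in Lemma~\ref{lem:harnack}. On $S_r\cap\Pi$, the ratio $u_1/u_2$ varies by a factor of at most $c^{-2}$. By the maximum principle the same holds on $B_r\cap\Pi$, and hence on all of $\Pi$. So the ratio of any two elements of $\PP(\Pi)$ has positive infimum on $\Pi$.

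Let $\lambda=\inf_\Pi u_1/u_2$. The function $u_1-\lambda u_2$ is either zero or an element of $\PP(\Pi)$. Its ratio to $u_2$ has infimum zero, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
We showed after Lemma~\ref{lem:cells} that $N(G)<\infty$. Let $G$ be non-parabolic, with Green's function $\GG$. Choose $u_\Pi\in\PP(\Pi)$ for each end, and let $\Omega$ be the finite set of vertices lying in no end. For a function $u$, let $u^\Omega(x)$ be the expected value of $u$ at the first visit to $\Omega$ of the walk from $x$, counted as zero if there is no visit. Then $|u^\Omega|\le C_u\GG(\cdot,x_0)$, and in particular $u^\Omega$ is bounded.

If $u$ is positive and harmonic, then $u\ge u^\Omega$. By Proposition~\ref{prop:ray} and linearity, every $u\in\HH_+(G)$ can be written as
$$u=u^\Omega+\sum_\Pi c_\Pi(u)\,u_\Pi.$$
If all $c_\Pi(u)$ vanish, then the subharmonic function $|u|$ is dominated by a multiple of the Green's function, so $u=0$. Conversely, as in \cite[Section~4]{HM24}, the function
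$$u_\Pi+\sum_{z\in\Omega}\Delta u_\Pi(z)\,m(z)\,\GG(\cdot,z)$$
is positive and harmonic. Its coefficient is $1$ for $\Pi$ and $0$ for the other ends. Thus $u\mapsto(c_\Pi(u))_\Pi$ is an isomorphism from $\HH_+(G)$ onto $\R^{N(G)}$.

If $\Pi$ is non-parabolic, then the probability of never leaving $\Pi$ belongs to $\PP(\Pi)$, so $u_\Pi$ is bounded. If $\Pi$ is parabolic, then $u_\Pi$ is unbounded by optional stopping. Hence $\HH_0(G)$ is the subspace of $\HH_+(G)$ on which $c_\Pi$ vanishes for all parabolic ends. Its dimension is $N^0(G)$.
\end{proof}

\section{Sharpness of the decay rate}\label{sec:example}

We first realize an unbounded weight on $\Z^2$ by a graph of bounded geometry. Each vertex is replaced by a path whose length is comparable to the weight. Let $\mathcal E=\{0,\pm e_1,\pm e_2\}$.

\begin{prop}\label{prop:fibre}
There are $\Theta_0$ and $\epsilon>0$ with the following property. Let $\Theta:\Z^2\to[\Theta_0,\infty)$ satisfy $|\Theta(x)-\Theta(y)|\le\epsilon\Theta(x)^{-3}$ for $x\sim y$. Put
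$$n_x=\lfloor\Theta(x)\rfloor,\qquad q_e(x)=\sqrt{\Theta(x+e)/\Theta(x)}.$$
Let $V=\{(x,s)\in\Z^2\times\Z:0\le s\le n_x\}$, and join distinct vertices $(x,s)$ and $(x',s')$ if $x'-x\in\mathcal E$ and $|s'-s|\le1$. Then this graph carries weights of bounded geometry such that:
\begin{enumerate}
\item on functions of $x$ alone, $\Delta$ acts as $\mathcal Lf(x)=\sum_{e\in\mathcal E}q_e(x)(f(x+e)-f(x))$;
\item every edge satisfies $\kappa((x,s),(x',s'))\ge-\sum_{e\in\mathcal E}|q_e(x')-q_e(x)|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta=1/100$ and $\alpha=\delta^2/10$. For large real $\tau$ and integers $s\ge0$, put
$$\lambda_\tau(s)=e^{-s/\tau^2}\delta^{(s+3-\tau)_+}.$$
Let $\mu_\tau$ be the probability measure on $\{0,1,\dots\}$ with $\mu_\tau(s+1)=\lambda_\tau(s)^2\mu_\tau(s)$. For $s\le\tau+2$, the mass $\mu_\tau(s)$ is comparable to $1/\tau$. In the same range, the logarithms of $\lambda_\tau(s)$, $\mu_\tau(s)$ and $\mu_\tau([s,\infty))$ are Lipschitz in $\tau$, with an absolute constant.

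For $x\in\Z^2$ and $\tau=\Theta(x)$, define
\begin{align*}
t_x(s)&=\mu_\tau([s,\infty))&&\text{for }0\le s\le n_x,\\
c_x(s)&=\alpha\sqrt{\mu_\tau(s-1)\mu_\tau(s)}&&\text{for }1\le s\le n_x,
\end{align*}
and let both vanish for $s>n_x$. Then $\pi_x(s)=t_x(s)-t_x(s+1)$ is a probability measure on $\{0,\dots,n_x\}$. For $y-x\in\mathcal E$, define a tridiagonal matrix, indexed by the nonnegative integers, by
\begin{align*}
J_{xy}(s-1,s)&=\min\{c_x(s),c_y(s)\}+(t_y(s)-t_x(s))_+,\\
J_{xy}(s,s-1)&=\min\{c_x(s),c_y(s)\}+(t_x(s)-t_y(s))_+.
\end{align*}
The diagonal is chosen so that the row sums are $\pi_x$. Then the column sums are $\pi_y$, and $J_{yx}$ is the transpose of $J_{xy}$. Set
$$m(x,s)=\Theta(x)\pi_x(s),\qquad w((x,s),(y,s'))=\sqrt{\Theta(x)\Theta(y)}\,J_{xy}(s,s').$$

From $(x,s)$, the first coordinate jumps to $y=x+e$ at rate $q_e(x)$. At the same time, $s$ changes by $\pm1$ with probability $p^\pm_{xy}(s)=J_{xy}(s,s\pm1)/\pi_x(s)$. This gives (1).

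We now list these probabilities, with $\tau=\Theta(x)$ and $\lambda=\lambda_\tau$. Up to errors $O(\epsilon\tau^{-2})$,
\begin{equation}\label{eq:rates}
\begin{aligned}
p^+_{xy}(s)&=\alpha\lambda(s)&&\text{for }0\le s<\min\{n_x,n_y\},\\
p^-_{xy}(s)&=\vartheta\,\alpha/\lambda(s-1)&&\text{for }0<s\le\min\{n_x,n_y\}.
\end{aligned}
\end{equation}
Here $\vartheta=1$ if $s<n_x$, and $\frac12\le\vartheta\le1$ if $s=n_x$. All the values in \eqref{eq:rates} are at most $\frac13$. Clearly $p^-_{xy}(0)=0$, and $p^+_{xy}(s)=0$ for $s\ge n_y$. Two cases remain:
\begin{itemize}
\item[(a)] If $s=n_x<n_y$, then $\tau=s+1+O(\epsilon)$ and $c\le p^+_{xy}(s)\le2\delta^4$.
\item[(b)] If $s=n_x>n_y$, then $p^-_{xy}(s)=1$.
\end{itemize}
It follows that $J_{xy}(s,s')$ is comparable to $1/\tau$ when $s\le n_x$, $s'\le n_y$ and $|s-s'|\le1$, and that it vanishes otherwise. So the graph has the stated edges and bounded geometry.

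To prove (2), fix an edge $(x,s)\sim(x',s')$ and $e\in\mathcal E$. Write $p^\pm=p^\pm_{x,x+e}(s)$ and $\tilde p^\pm=p^\pm_{x',x'+e}(s')$. The values of $n$ at the four points $x$, $x'$, $x+e$, $x'+e$ differ by at most one. We claim that under the monotone coupling of the two steps, the new second coordinates differ by at most one.

Let $s'=s$. We need $p^++\tilde p^-\le1$ and $\tilde p^++p^-\le1$. Only case (b) requires comment. There $s$ is the largest of the four values of $n$, so $p^+=\tilde p^+=0$.

Let $s'=s+1$; the case $s'=s-1$ is symmetric. We need $\tilde p^+\le p^+$ and $\tilde p^-\ge p^-$. Note that $\lambda(i+1)\le e^{-1/\tau^2}\lambda(i)$. For small $\epsilon$, this gap exceeds the errors in \eqref{eq:rates}.

If $\tilde p^+>0$, then all four values of $n$ are at least $s+1$, so $p^+$ is given by \eqref{eq:rates}. Either $\tilde p^+$ is also given by \eqref{eq:rates}, or it falls under (a) and $\tilde p^+\le2\delta^4<\alpha\delta/2\le p^+$. In both cases $\tilde p^+\le p^+$.

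Since $n_{x'}\ge s+1$, the probability $p^-$ does not fall under (b). So $\tilde p^-\ge p^-$ follows from \eqref{eq:rates} when $s'<n_{x'}$. When $s'=n_{x'}$, either $\tilde p^-=1$, or the factor $\vartheta$ is absorbed by the inequality $\lambda(s)\le2\delta\lambda(s-1)$. This proves the claim.

Thus the two new vertices are always equal or adjacent. Let $f$ be $1$-Lipschitz with $f(x',s')-f(x,s)=1$. Let $a_e,a'_e\in[-1,1]$ be the mean increments of $f$ under the two jumps. The coupling gives $a'_e\le a_e$. Therefore
$$\Delta f(x,s)-\Delta f(x',s')=\sum_e\bigl(q_e(x)a_e-q_e(x')a'_e\bigr)\ge-\sum_e|q_e(x')-q_e(x)|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use polar coordinates $(r,\phi)$ on $\R^2$. Choose disjoint arcs $\{|\phi-\phi_j|\le2l_j\}$, $j\ge1$, with $0<l_j\le\frac14$. Let $\psi_j$ be a smooth function with values in $[0,1]$, supported in the $j$-th arc, such that $\psi_j(\phi)=1-(\phi-\phi_j)^2$ for $|\phi-\phi_j|\le l_j$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
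$$\Theta=\Theta_0e^\Phi,\qquad\Phi=\frac15\sum_j\zeta(r/r_j)\,\psi_j(\phi)\log r.$$
For $1\le i\le3$, the derivatives of order $i$ of the $j$-th term are at most $C_jr^{-i}\log r$. Choose $r_j\to\infty$ with $\log r_j\ge C_j$. Then $\Phi=0$ for $r\le\min_jr_j$, and
$$|D^i\Phi|\le r^{-i}\log^2r,\qquad \Theta\le\Theta_0r^{1/5}$$
for larger $r$. If all $r_j$ are large enough, Proposition~\ref{prop:fibre} applies.

The resulting graph $G$ has one end. With $x_0=(0,0)$, the quantity $1+|(x,s)|$ is comparable to $1+r$. So the curvature bound follows from part (2) of the proposition and the bound on $D^2\Phi$. By part (1), it remains to find infinitely many linearly independent bounded $\mathcal L$-harmonic functions on $\Z^2$.

Fix $j$, and write $z=\phi-\phi_j$, $L=\log r$ and $\eta=l_j^6/2$. Put $f=r^{z^6-\eta}$. For $|z|\le l_j$, Taylor expansion gives
$$\mathcal Lf=\Delta_{\R^2}f+\nabla\Phi\cdot\nabla f+o(r^{-2}f)\qquad\text{as }r\to\infty.$$
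Hence
\begin{align*}
\frac{r^2\mathcal Lf}f&=(z^6-\eta)\Bigl(z^6-\eta+\frac{1-z^2}5\Bigr)+30Lz^4+L^2\Bigl(36z^{10}-\frac{12}5z^6\Bigr)+o(1)\\
&\le-\frac\eta6+30Lz^4-L^2z^6+o(1).
\end{align*}
Since $30Lz^4-L^2z^6\le4000/L$, there is $R$ such that $\mathcal Lf\le0$ on
$$\Sigma_j=\{x\in\Z^2:\ |z|<l_j,\ r>R\}.$$
On $\partial\Sigma_j$ we have $f\ge R^{-\eta}$. Also, $f\to0$ along the lattice points at bounded distance from the ray $z=0$. Therefore $s_j=(1-R^\eta f)_+1_{\Sigma_j}$ is $\mathcal L$-subharmonic, with $0\le s_j\le1$ and $\sup s_j=1$.

The iterates of the transition operator applied to $s_j$ increase to an $\mathcal L$-harmonic function $h_j\ge s_j$. The sets $\Sigma_j$ are disjoint, so $\sum_jh_j\le1$. Along a sequence on which $s_j\to1$, we thus have $h_j\to1$ and $h_i\to0$ for $i\ne j$. Hence the functions $h_j$ are linearly independent.
\end{proof}

\end{document}
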